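\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
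\title[Abundance for $4$-folds of Kodaira dimension one]{Abundance for $4$-folds of Kodaira dimension one in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a projective lc pair of dimension $n$ over an arbitrary field of characteristic $p>5$. We show that $(i)$ if $n\leq 4$ and $K_X+\Delta$ is nef of Kodaira dimension $1$, then it is semi-ample, and $(ii)$ for every $n$, if $\kappa(X,K_X+\Delta)\geq\max\{0,n-3\}$, then the Kodaira dimension equals the numerical dimension. The main step is abundance in Kodaira dimension $0$ for $3$-folds over imperfect fields.
\end{abstract}
\maketitle

\section{Introduction}

Abundance has recently been established for lc $3$-folds over algebraically closed fields of characteristic $p>3$. For klt pairs and $p>5$, positive Kodaira dimension was settled in \cite{Bir16}, \cite{Wal17} and \cite{DW19} (see also \cite{Zha19}), the case $\kappa=1$ being Theorem A of Das and Waldron. After \cite{XZ19}, \cite{Wit21}, \cite{Xu24} and \cite{Xu23}, only numerical dimension $1$ was left. That case is proved in the preprints \cite{BWX26} for $p>42$ and \cite{Ope26} for $p>3$. Our first result carries the theorem of Das and Waldron one dimension higher. It also allows lc singularities and any ground field.

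\begin{thmA}[Theorem \ref{thm:A}]
Let $(X,\Delta)$ be a projective lc pair of dimension at most $4$ over a field of characteristic $p>5$. If $K_X+\Delta$ is nef and $\kappa(X,K_X+\Delta)=1$, then $K_X+\Delta$ is semi-ample.
\end{thmA}

Neither resolution of singularities nor the log minimal model program (LMMP) is assumed beyond dimension $3$. In arbitrary dimension we prove the following, for which $K_X+\Delta$ need not be nef.

\begin{thmB}[Theorem \ref{thm:B}]
Let $(X,\Delta)$ be a projective lc pair of dimension $n$ over a field of characteristic $p>5$, with $\kappa:=\kappa(X,K_X+\Delta)\geq\max\{0,n-3\}$. Then for every Cartier divisor $A$ and sufficiently divisible $m$,
\[h^0(X,m(K_X+\Delta)+A)=O(m^{\kappa}).\]
In particular, if $K_X+\Delta$ is nef, then $\nu(X,K_X+\Delta)=\kappa$.
\end{thmB}

As in \cite{Kaw85} and \cite{DW19}, we restrict to the generic fibre of the Iitaka fibration. For $\kappa\geq n-2$ Tanaka's theorems on surfaces \cite{Tan18a,Tan20} apply to this fibre. The new case is $\kappa=n-3$, and it rests on the next result.

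\begin{thmC}[Theorem \ref{thm:C}]
Let $(X,\Delta)$ be a projective lc $3$-fold pair over an arbitrary field of characteristic $p>5$, with $\kappa(X,K_X+\Delta)=0$. Then $h^0(X,m(K_X+\Delta)+A)$ is bounded for every Cartier divisor $A$. If $K_X+\Delta$ is nef, then $K_X+\Delta\sim_\Q0$.
\end{thmC}

Theorem C does not follow from the algebraically closed case by base change, which can destroy log canonicity, normality and even reducedness. What survives is a nef effective divisor $D$ which is semi-ample on its support and bounds the canonical divisor from above. We show that $D$ moves. For $\nu(D)=2$ we use the argument of Kawamata \cite{Kaw92}, which Xu brought to characteristic $p$ \cite{Xu23}. For $\nu(D)=1$ we reach a dlt pair with $K_Y+\Gamma\equiv aD$, where $a$ may have any sign. The theorem of \cite{Ope26}, which we take as an input, covers only $a>0$. We rule out $a\leq0$ in the Appendix, through a congruence for the orders of $D$ on its own thickenings. These orders were studied before in \cite{Tot09}, \cite{BWX26} and \cite{Du26}.

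One would like Theorem A in every dimension. By taking a product with a curve, dimension $5$ would already imply abundance for $4$-folds of Kodaira dimension $0$, which we are unable to prove. We also do not prove non-vanishing over imperfect fields, and for $\kappa\geq2$ we obtain semi-ampleness only in the situation of Corollary \ref{cor:Fp}.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p>5$. Varieties are integral, but need not be geometrically integral. Boundaries have rational coefficients. A \emph{contraction} is a projective morphism $f$ of normal varieties with $f_*\cO=\cO$. We use the Hodge index theorem in the following form: on a normal projective $3$-fold with $H$ ample, two nef classes $M,N$ with $M\cdot N\cdot H=0$ are proportional.

\subsection{Abundant divisors}

\begin{definition}
A $\Q$-Cartier divisor $L$ with $\kappa(L)\geq0$ on a normal projective variety is \emph{abundant} if $h^0(mL+A)=O(m^{\kappa(L)})$ for every Cartier divisor $A$ and sufficiently divisible $m$.
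\end{definition}

\begin{lemma}\label{lem:abundant}
\begin{enumerate}
\item Let $\mu:Y\to X$ be a birational contraction and $E\geq0$ an exceptional $\Q$-Cartier divisor. Then $L$ and $\mu^*L+E$ have the same Kodaira dimension, and one is abundant if and only if the other is.
\item The same holds for two effective $\Q$-Cartier divisors with equal support.
\item If $L$ is nef and abundant, then $\kappa(L)=\nu(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull back and push forward sections, and note that $\cO_X(\mu_*A)$ embeds in a line bundle. In (2), each divisor is at most a multiple of the other. For (3), let $H$ be ample. By Fujita vanishing $h^0(mL+tH)=\chi(mL+tH)$ for $t\gg0$, and the coefficient of $m^{\nu(L)}$ in this polynomial is positive for $t\gg0$. Thus $\nu(L)\leq\kappa(L)$. The opposite inequality always holds.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $f:X\to C$ be a contraction onto a projective curve, and $D\neq0$ a nef, effective and vertical $\Q$-Cartier divisor. Then $D$ is the pull-back of an effective $\Q$-divisor on $C$. In particular $D$ is semi-ample and $\kappa(D)=1$.
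\end{lemma}

\begin{proof}
We may assume $n=\dim X\geq2$. For a closed fibre $F$ and $H$ ample we have $D\cdot F\cdot H^{n-2}=0$, so $D$ is numerically trivial on every fibre. Subtract a pull-back from $D$ so that the remainder $D'$ is effective and its support contains no fibre. If $D'\neq0$, some component of a fibre meets $D'$ without lying in it. On that component $D'$ is effective, non-zero and numerically trivial, which is absurd.
\end{proof}

\subsection{Base change}

Let $X$ be a normal, projective and geometrically irreducible variety. We write $\bar X$ for the normalization of $(X_{\bar k})_{\rm red}$, and $\pi:\bar X\to X$ for the projection. Pulling back by $\pi$ preserves $\kappa$ and $\nu$. By \cite[Theorem 4.2]{Tan18b} and \cite[Theorem 1.1]{PW22} there is an integral divisor $C\geq0$ with
\begin{equation}\label{eq:basechange}
\pi^*K_X\sim K_{\bar X}+(p-1)C,
\end{equation}
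and $C\neq0$ if $H^0(X,\cO_X)=k$ and $X$ is not geometrically normal. Taking degrees, we see that a regular projective curve with $H^0(\cO)=k$ and $\deg K\leq0$ is smooth.

\begin{remark}\label{rem:Ffinite}
In our main theorems we may assume that $k$ is $F$-finite, i.e.\ $[k:k^p]<\infty$. Indeed, $(X,\Delta)$ comes from a pair $(X_0,\Delta_0)$ over a finitely generated subfield, and cohomology commutes with field extension. The pair $(X_0,\Delta_0)$ is lc: on a birational model, a coefficient larger than $1$ stays larger than $1$ after base change and normalization, because the conductor is effective.
\end{remark}

\subsection{Admissible divisors}

\begin{definition}
A $\Q$-Cartier divisor $D$ on a normal projective variety $X$ is \emph{admissible} if it is non-zero, effective and nef, and $D|_{\Supp D}$ is semi-ample. If $k=\bar k$, we call $X$ \emph{$D$-uniruled} if a general point lies on a rational curve $R$ with $D\cdot R=0$.
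\end{definition}

By Stein factorization and \cite[Lemma 1.4]{Kee99}, semi-ampleness can be tested after pull-back by a proper surjection with geometrically connected fibres. So an admissible divisor is semi-ample on every thickening of its support. Moreover, admissibility is preserved by surjective pull-back and descends along contractions. When divisors on two birational models have the same pull-back to a common model, we denote both by $D$. Such a change of model does not affect $\kappa$, $\nu$, admissibility or $D$-uniruledness.

The next lemma is a case of \cite[Lemma 4.1]{Tot09}. The one after it goes back to Mumford and Ma\c{s}ek; see \cite[Section 2]{Tot09}.

\begin{lemma}\label{lem:totaro}
Let $E\neq0$ be an effective Cartier divisor on a normal projective variety $X$ over $k=\bar k$. If $\cO_E(E)\cong\cO_E$, then $\kappa(E)\geq1$.
\end{lemma}

\begin{proof}
Let $u$ generate $\cO_X(E)/\cO_X$ and put $g=h^1(\cO_X)$. The sections $u,u^p,\dots,u^{p^g}$ of $\cO_X(p^gE)/\cO_X$ are linearly independent. Some non-zero combination dies in $H^1(\cO_X)$, and so lifts to a non-constant section of $\cO_X(p^gE)$.
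\end{proof}

\begin{lemma}\label{lem:surface}
Let $D$ be an admissible divisor on a normal projective surface $S$ over a separably closed field. If $D^2=0$ and $K_S\cdot D\leq0$, then $\kappa(D)\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:basechange} we may assume that $k=\bar k$, $S$ is smooth and $D$ is Cartier. Suppose $\kappa(D)=0$. By Riemann--Roch there is a $c$ with $h^1(mD)\leq c$ for all $m\geq0$. Given $l$, choose $m\geq l$ with $\cO_{lD}(mD)$ trivial. Then
\[h^0(\cO_{lD})\leq h^0(mD)+h^1((m-l)D)\leq1+c.\]
Since $\chi(\cO_{lD})=-lK_S\cdot D/2\geq0$, the numbers $\dim\Pic(lD)=h^1(\cO_{lD})$ are bounded. The map $\Pic((l+1)D)\to\Pic(lD)$ is surjective and its kernel is the image of a vector group, so it is injective for $l\gg0$. Hence a single $mD$ is trivial on all $lD$, contradicting Lemma \ref{lem:totaro}.
\end{proof}

\subsection{The LMMP over imperfect fields}

In this subsection $k$ is $F$-finite. Then $3$-folds have projective log resolutions which are isomorphisms over the snc locus (see \cite[Section 2]{DW22}). Let $(X,B)$ be a projective $\Q$-factorial dlt $3$-fold pair. By \cite[Section 1]{DW22}, flips exist and the cone theorem holds. Each negative extremal ray is spanned by a curve $C$ with $-(K_X+B)\cdot C\leq6d_C$, where $d_C$ divides the degree on $C$ of every Cartier divisor. By the base point free theorem \cite[Theorem 1.1]{Wal23}, the ray can be contracted, and a $\Q$-divisor of degree $0$ on it is $\Q$-linearly equivalent to a pull-back. By special termination \cite[Theorem 9.7]{BMP23}, in any sequence of flips the flipping and flipped loci are eventually disjoint from $\lfloor B\rfloor$.

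\begin{lemma}\label{lem:mmp}
Let $(X,B)$ be as above and $M$ a nef $\Q$-divisor. Assume one of the following:
\begin{enumerate}
\item $K_X+B$ is $\Q$-linearly equivalent to an effective divisor supported in $\lfloor B\rfloor$.
\item $X\setminus\Supp B$ is terminal, and either $B=0$, or $M\geq0$ and $B=\Supp M$.
\end{enumerate}
Then after finitely many $M$-trivial steps of the $(K_X+B)$-MMP, which preserve the assumption, either $K_X+B+tM$ is nef for some $t>0$, or there is an $M$-trivial Mori fibre space.
\end{lemma}

\begin{proof}
If $mM$ is Cartier and no negative extremal ray is $M$-trivial, then $K_X+B+6mM$ is nef. So the program can be run, and we need only check that it stops. In case (1) every flipping curve lies in $\lfloor B\rfloor$, and special termination applies. In case (2) each fibre of a contraction lies in $B$ or is disjoint from it, so $X\setminus B$ stays terminal. Eventually all flips take place in $X\setminus B$. Each of them lowers the finite number of exceptional divisors over $X\setminus B$ with discrepancy less than $1$, as in \cite[Theorem 6.17]{KM98}.
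\end{proof}

\begin{corollary}\label{cor:model}
Let $X$ be a normal projective $3$-fold, $D$ an admissible divisor and $B\geq0$ a $\Q$-divisor with $K_X+B\sim_\Q D$. After replacing $(X,B)$ by a crepant birational model, still with $B\geq0$, we may assume that $X$ is $\Q$-factorial and terminal, and that either $K_X+tD$ is nef for some $t>0$, or $X$ has a $D$-trivial $K_X$-Mori fibre space structure.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:mmp}(2) with zero boundary to a resolution, taking for $M$ the pull-back of an ample divisor. The canonical divisor of the result is nef over $X$, so the crepant pull-back of $B$ is effective by the negativity lemma. Now apply the lemma again with $M=D$.
\end{proof}

We will use two abundance theorems.

\begin{theorem}[{\cite[Theorems 3.1 and 5.3]{Pos23}}]\label{thm:posva}
Let $(X,B)$ be a projective $\Q$-factorial dlt $3$-fold pair over $k$ with $K_X+B$ nef. Then $(K_X+B)|_{\lfloor B\rfloor}$ is semi-ample.
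\end{theorem}

\begin{theorem}[\cite{Ope26}; for $p>42$ also \cite{BWX26}]\label{thm:closed}
Let $(X,B)$ be a projective lc $3$-fold pair over $k=\bar k$. If $K_X+B$ is nef of numerical dimension $1$, then it is semi-ample.
\end{theorem}

\subsection{Chern classes and rational curves}

In this subsection $k=\bar k$. By \cite{BK23}, a $\Q$-factorial klt $3$-fold over $k$ has rational singularities, and all its divisorial sheaves are Cohen--Macaulay.

Let $W$ be a smooth projective $3$-fold and $H$ a nef and big $\Q$-divisor, and take slopes with respect to $H^2$. For a torsion free sheaf $\cE$ of rank $r$ put $\bar\mu_{\max}(\cE)=\lim p^{-e}\mu_{\max}(F^{e*}\cE)$, and define $\bar\mu_{\min}$ likewise. Let $\lambda=\max\{0,\bar\mu_{\max}(\Omega_W)\}$. We need three results, taken from \cite[Corollary 6.2 and Theorem 5.1]{Lan04} and \cite[Theorem 2.1]{Lan15}.
\begin{enumerate}
\item[(L1)] Both $\bar\mu_{\max}(\cE)-\mu_{\max}(\cE)$ and $\mu_{\min}(\cE)-\bar\mu_{\min}(\cE)$ are at most $(r-1)\lambda/p$.
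\item[(L2)] The invariants of $\cE$ satisfy
\[H^3\cdot\big((2rc_2-(r-1)c_1^2)\cdot H\big)+r^2(\bar\mu_{\max}-\mu)(\mu-\bar\mu_{\min})\geq0.\]
\item[(L3)] Let $\cF\subset T_W$ be saturated and closed under brackets and $p$-th powers. Suppose that it is a subbundle along a curve $C$, and that $d:=((p-1)c_1(\cF)-K_W)\cdot C>0$. If $D$ is nef, then every point of $C$ lies on a rational curve $R$ with $D\cdot R\leq6p\,(D\cdot C)/d$.
\end{enumerate}

The following is a variant of Miyaoka's inequality. Similar arguments appear in \cite{XZ19} and \cite{Xu23}.

\begin{lemma}\label{lem:chi}
Let $X$ be a projective $\Q$-factorial terminal $3$-fold and $D$ a nef Cartier divisor with $D^3=0$. Assume that $K_X+D$ is nef, $D-K_X$ is pseudo-effective and $X$ is not $D$-uniruled. Then $\chi(X,mD)=\chi(\cO_X)+cm$ for some $c\geq0$.
\end{lemma}

\begin{proof}
From $(D\pm K_X)\cdot D^2\geq0$ we get $K_X\cdot D^2=0$. From $(D\pm K_X)\cdot(K_X+D)\cdot D\geq0$ we then get $K_X^2\cdot D=0$. Let $W\to X$ be a resolution which modifies only the finitely many singular points. By Riemann--Roch on $W$, the formula holds with $c=c_2(W)\cdot D/12$.

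Let $A$ be ample on $X$, let $H$ be the pull-back of $D+\epsilon A$, and put $h=H^3$. Then $|K_W\cdot H^2|\leq D\cdot H^2\leq h$. Put $\tau=\mu_{\max}(T_W)\geq-h/3$. Then $\mu_{\max}(\Omega_W)\leq2\tau+h$, and (L1) gives $\lambda\leq\frac32(2\tau+h)$.

We claim that $\tau\leq10h$. If not, then $\lambda<4\tau$ and the maximal destabilizing subsheaf $\cF\subset T_W$ has rank $1$ or $2$. The obstructions to $\cF$ being closed under brackets and $p$-th powers are maps from $\wedge^2\cF$ and $F^*\cF$ to $T_W/\cF$. In rank $1$ they vanish because $\wedge^2\cF=0$ and $p\tau>\mu_{\max}(T_W/\cF)$. In rank $2$ they vanish because $\mu(T_W/\cF)\leq h-2\tau<0$, while $\mu(\wedge^2\cF)>0$ and $\bar\mu_{\min}(\cF)\geq\tau-\lambda/p>0$. Apply (L3) to general complete intersection curves for $H$. A general point then lies on a rational curve $R$ with $D\cdot R\leq6p/(10p-11)<1$. So $X$ is $D$-uniruled, a contradiction.

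By the claim and (L1), $\bar\mu_{\max}(T_W)$ and $\bar\mu_{\min}(T_W)$ are $O(h)$, uniformly in $\epsilon$. Thus (L2) gives $(6c_2(W)-2K_W^2)\cdot H\geq-O(h)$. As $\epsilon\to0$ we have $h\to0$, and hence $c_2(W)\cdot D\geq0$.
\end{proof}

\section{Main Theorems}

\subsection{Kodaira dimension at least $n-3$}

In this subsection we deduce Theorems A and B from Theorem \ref{thm:C}, whose proof is independent of them.

\begin{theorem}\label{thm:B}
Let $(X,\Delta)$ be a projective lc pair of dimension $n$ over $k$ with $\kappa(X,K_X+\Delta)\geq\max\{0,n-3\}$. Then $K_X+\Delta$ is abundant.
\end{theorem}

\begin{proof}
We may assume that $k$ is $F$-finite. Put $L=K_X+\Delta$ and $\kappa=\kappa(L)$. Resolving the base ideal of a suitable $|m_0L|$ and taking the Stein factorization, we get contractions $\mu:Y\to X$ and $f:Y\to Z$, with $\mu$ birational, $\dim Z=\kappa$ and
\[m_0\mu^*L\sim D:=f^*H+G,\]
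where $H\geq0$ is ample and $G\geq0$. Let $\Delta_Y$ be the sum of $\mu_*^{-1}\Delta$ and the reduced exceptional divisor. Since $(X,\Delta)$ is lc, $K_Y+\Delta_Y=\mu^*L+E$ with $E\geq0$ exceptional.

The generic fibre $Y_\eta$ has dimension at most $3$ over the $F$-finite field $K(Z)$. A projective log resolution of it is the blow-up of an ideal, and this ideal extends to $Y$. So we may assume that $(Y_\eta,\Delta_\eta)$ is snc, where $\Delta_\eta=\Delta_Y|_{Y_\eta}$.

We have $\kappa(K_{Y_\eta}+\Delta_\eta)=0$. Indeed, two non-zero sections of $l(K_{Y_\eta}+\Delta_\eta)$ extend, up to a common factor, to sections of $l(\mu^*L+E)+bf^*H$ for $b\gg0$. They give two sections of $(l+bm_0)L$ on $X$. Their ratio is algebraic over $K(Z)$ by the definition of $\kappa$, and so lies in $K(Z)$.

Therefore $K_{Y_\eta}+\Delta_\eta$ is abundant. In dimension $3$ this is Theorem \ref{thm:C}. In lower dimension it follows from the LMMP and abundance \cite{Tan18a,Tan20} together with Lemma \ref{lem:abundant}(1). As $E\geq0$, for every Cartier divisor $A$ on $Y$,
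\begin{equation}\label{eq:bounded}
h^0(Y_\eta,mD+A)\ \text{ is bounded for }m\geq0.
\end{equation}
These spaces form an increasing sequence in $K(Y)$, so their union $V$ has finite dimension over $K(Z)$. Choose finitely many closed points of $Y_\eta$ outside $\Supp D\cup\Supp A$ such that no non-zero element of $V$ vanishes at all of them. Let $T_i\subset Y$ be their closures. Then $H^0(Y,mD+A)$ injects into $\bigoplus_iH^0(T_i,mD+A)$, whose dimension is $O(m^\kappa)$ because $\dim T_i=\kappa$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $(X,\Delta)$ be a projective lc pair of dimension at most $4$ over $k$. If $K_X+\Delta$ is nef and $\kappa(X,K_X+\Delta)=1$, then $K_X+\Delta$ is semi-ample.
\end{theorem}

\begin{proof}
Keep the notation of the previous proof. Now $Z$ is a curve and $D$ is nef. By \eqref{eq:bounded} and Lemma \ref{lem:abundant}(3), the effective divisor $D|_{Y_\eta}$ is numerically trivial, hence zero. So $D$ is semi-ample by Lemma \ref{lem:vertical}, and therefore so is $K_X+\Delta$.
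\end{proof}

\begin{corollary}\label{cor:Fp}
Let $(X,\Delta)$ be a projective lc pair of dimension at most $5$ over $\overline{\mathbb F}_p$. If $K_X+\Delta$ is nef and $\kappa(X,K_X+\Delta)=2$, then $K_X+\Delta$ is semi-ample.
\end{corollary}

\begin{proof}
Again $D|_{Y_\eta}=0$. By \cite[Lemma 3.2]{Wal17}, after birational modifications of $Y$ and $Z$ we have $D\sim_\Q f^*D_Z$. The divisor $D_Z$ is nef and big on a surface over $\overline{\mathbb F}_p$, so it is semi-ample by \cite[Corollary 0.3]{Kee99}.
\end{proof}

\subsection{Kodaira dimension $0$ case}

We begin with a statement over an algebraically closed field. It has no hypothesis on singularities other than normality.

\begin{proposition}\label{prop:geometric}
Let $X$ be a normal projective $3$-fold over $k=\bar k$, and $D$ an admissible divisor with $D\sim_\Q K_X+B$ for some $B\geq0$. If $\kappa(D)=0$, then $X$ is $D$-uniruled.
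\end{proposition}

\begin{proof}
Suppose that $X$ is not $D$-uniruled, and pass to the model of Corollary \ref{cor:model}. If this is a Mori fibre space, then its base has positive dimension, and a general fibre misses $\Supp D$ and the finitely many singular points outside $\Supp D$. Any curve $C$ in this fibre has $K_X\cdot C<0$ and $D\cdot C=0$. Then $X$ is $D$-uniruled by bend and break \cite[Theorem II.5.8]{Kol96}, a contradiction.

So after replacing $D$ by a multiple, $D$ is Cartier, $K_X+D$ is nef and $D-K_X$ is pseudo-effective. As $\kappa(D)=0$ and $D\neq0$, we have $\nu(D)\in\{1,2\}$. By Lemma \ref{lem:chi},
\begin{equation}\label{eq:chi}
\chi(mD)=\chi(\cO)+cm,\qquad c\geq0.
\end{equation}
By rationality of the singularities, this holds on every $\Q$-factorial klt model to which $D$ descends, for sufficiently divisible $m$.\\

\noindent\textbf{Case I:} $\nu(D)=2$.\\
We work on a resolution $W$. Let $S\subset W$ be a smooth and sufficiently ample divisor. By Fujita vanishing, $h^2(W,mD)\leq h^1(S,mD+S)$. Since $D|_S$ is big, $jD|_S\sim A+E$ for some $j$, with $E\geq0$ and $A$ as ample as we like. Fujita vanishing on $S$ gives $h^1(S,mD+S)\leq h^1(E,mD+S)$ for $m\geq j$. The last number is bounded, because $D$ is nef on the curve $E$.

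Thus $h^0(mD)$ and $h^2(mD)$ are bounded, and by \eqref{eq:chi} so is $h^1(mD)$. It follows that
\[h^0(D,\cO_D(mD))\leq h^0(mD)+h^1((m-1)D)\]
is bounded. But $\cO_D(D)$ is semi-ample and not numerically trivial, a contradiction.\\

\noindent\textbf{Case II:} $\nu(D)=1$.\\
For $H$ ample, $(D\pm K_X)\cdot D\cdot H\geq0$ and $D^2\cdot H=0$. Hence $(K_X+D)\cdot D\cdot H=0$, so $K_X$ is numerically proportional to $D$. The divisor $D$ is numerically trivial on its support. Its part on one connected component of the support is therefore admissible and numerically proportional to $D$. So we may assume that $\Supp D$ is connected.

Take a log resolution $W\to X$ which is an isomorphism over the smooth locus of $X\setminus\Supp D$, and let $\Gamma$ be the support of $D$ on $W$. Then $K_W+\Gamma$ is numerically equivalent to a $\Q$-divisor on each of whose components $D$ is numerically trivial. This persists when we run the $D$-trivial $(K_W+\Gamma)$-MMP of Lemma \ref{lem:mmp}(2). A Mori fibre space is excluded as before. We reach a $\Q$-factorial dlt pair $(Y,\Gamma)$, with $\Gamma=\Supp D$ connected and $K_Y+\Gamma+tD$ nef. For $H$ ample on $Y$ we have $(K_Y+\Gamma+tD)\cdot D\cdot H=0$, so $K_Y+\Gamma\equiv aD$ for some $a\in\Q$. Now Theorem \ref{thm:appendix} gives $\kappa(D)\geq1$, a contradiction.
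\end{proof}

\begin{theorem}\label{thm:C}
Let $(X,\Delta)$ be a projective lc $3$-fold pair over $k$ with $\kappa(X,K_X+\Delta)=0$. Then $K_X+\Delta$ is abundant. If it is nef, then $K_X+\Delta\sim_\Q0$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:abundant}(3). For the first we may assume that $k$ is $F$-finite and equal to $H^0(X,\cO_X)$. Write $K_X+\Delta\sim_\Q D\geq0$.

We make the reduction of \cite{KMM94}. Pass to a log resolution and add the reduced exceptional divisor to $\Delta$. Then raise to $1$ the coefficients in $\Delta$ of all components of the new $D$. By Lemma \ref{lem:abundant}(1) and (2), we may thus assume that $(X,\Delta)$ is snc and $\Supp D\subset\lfloor\Delta\rfloor$. Next extend $k$ to the separable closure of $k(t_i^{1/p^\infty}:i\in I)$, with $I$ uncountable. This extension is separable, so the pair stays snc. The field is now uncountable, separably closed and $F$-finite.

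By Lemma \ref{lem:mmp}(1) with $M=0$ and Lemma \ref{lem:abundant}(1), we may replace $(X,\Delta)$ by a $\Q$-factorial dlt minimal model. It suffices to show that then $D=0$. Suppose not. By Theorem \ref{thm:posva}, $D$ is admissible. We pass to the terminal model of Corollary \ref{cor:model}, on which $(X,\Delta)$ is lc and $K_X+\Delta\sim_\Q D$. There are two cases.\\

\noindent\textbf{Case I:} There is a $D$-trivial Mori fibre space $f:X\to Z$.\\
Here $D=f^*D_Z$ with $D_Z$ admissible and $\kappa(D_Z)=0$. So $Z$ is a surface and $D_Z^2=0$. In particular $D^2$ is numerically trivial as a cycle.

Suppose that some horizontal component $T$ of $\Delta$ has $T^2\cdot D\leq0$. As in \cite{Wit21}, we restrict to its normalization $T^\nu$. If $b\leq1$ is the coefficient of $T$, then adjunction gives
\[K_{T^\nu}\cdot D\leq(K_X+T)\cdot T\cdot D\leq(K_X+\Delta)\cdot T\cdot D+(1-b)T^2\cdot D\leq0.\]
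By Lemma \ref{lem:surface}, $\kappa(D_Z)=\kappa(D|_{T^\nu})\geq1$, a contradiction.

So $T^2\cdot D>0$ for every horizontal component $T$, and there is at least one such component. A vertical component $V$ is numerically a pull-back, so $V^2\cdot D=0$. Distinct components meet in an effective cycle. Therefore
\[K_X^2\cdot D=\Delta^2\cdot D>0.\]

We claim that $K_X^2\cdot f^*H+4K_Z\cdot H\leq0$ for every ample $H$ on $Z$. The left hand side is $K_{X/Z}^2\cdot f^*H$. The generic fibre of $f$ is a smooth conic. Outside finitely many points of $Z$, both $X$ and $Z$ are regular and $f$ is flat. Base change $f$ to $\bar C$, where $C$ is a general curve in a multiple of $H$. We obtain an integral Gorenstein surface, and we let $S$ be the minimal resolution of its normalization. The pull-back of $K_{X/Z}$ to $S$ is $K_{S/\bar C}$ plus an effective vertical divisor. If $g:S\to P$ contracts $S$ to a $\mathbb P^1$-bundle over $\bar C$, this pull-back is thus $g^*K_{P/\bar C}+V$, with $V\geq0$ vertical. Its square is $2g^*K_{P/\bar C}\cdot V+V^2\leq0$, which proves the claim.

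Letting $H$ tend to $D_Z$, we get $K_Z\cdot D_Z<0$. This contradicts Lemma \ref{lem:surface}.\\

\noindent\textbf{Case II:} $K_X+tD$ is nef for some $t>0$.\\
By \eqref{eq:basechange}, Proposition \ref{prop:geometric} applies to $\bar X$, so $\bar X$ is $D$-uniruled. Let $\varphi:\bar U\to\bar V$ be the nef reduction of $D$ \cite[Theorem 2.9]{CTX15}. It is a proper morphism with connected fibres, defined on an open subset of $\bar X$. The divisor $D$ is numerically trivial on a very general fibre, and every $D$-trivial curve through a very general point lies in a fibre. Thus $\dim\bar V\leq2$. Dimension $0$ is impossible because $D\not\equiv0$. Dimension $1$ is impossible by Lemma \ref{lem:vertical}, applied to the normalized graph of $\varphi$. So the very general fibres of $\varphi$ are rational curves.

Since $k$ is separably closed, $\bar U$ maps homeomorphically onto an open set $U\subset X$. The morphism $\varphi$ is defined on a finite purely inseparable cover $U'$ of $U$, and a power of the Frobenius of $U'$ factors through a finite map $U\to U'$. Composing and taking the Stein factorization, we get a contraction $\psi:U\to V$ whose fibres agree as sets with those of $\varphi$.

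The generic fibre $C$ of $\psi$ is a regular projective curve with $\deg D|_C=0$. Since $K_X+tD$ is nef and $K_X\sim_\Q D-\Delta$, we have $\deg K_C=0$. So $C$ is smooth of genus $1$ by \eqref{eq:basechange}, and so are the general fibres of $\psi$. They cannot be dominated by rational curves, which is the desired contradiction.
\end{proof}

\appendix

\section{Divisors of numerical dimension one}

\begin{theorem}\label{thm:appendix}
Let $(Y,\Gamma)$ be a projective $\Q$-factorial dlt $3$-fold pair over $k=\bar k$, with $\Gamma$ reduced and connected. Let $D$ be an admissible divisor with $\Supp D=\Gamma$ and $\nu(D)=1$. Assume that:
\begin{enumerate}
\item $K_Y+\Gamma\equiv aD$ for some $a\in\Q$.
\item $\chi(Y,mD)=\chi(\cO_Y)+cm$ for sufficiently divisible $m$, with $c\geq0$.
\end{enumerate}
Then $\kappa(D)\geq1$.
\end{theorem}

\begin{proof}
Suppose that $\kappa(D)=0$. Put $P=K_Y+\Gamma$, and rescale $D$ so that $D=\sum\Gamma_i/e_i$ with positive integers $e_i$. Note that $D|_\Gamma$ is torsion.\\

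\noindent\textbf{Step 1:} \emph{A spectral sequence.}\\
The facts about sheaves in this step are analogous to those in \cite[Section 2]{BWX26}. For $j\in\Z$ and $M\in\Z P$, put
\[\cI^j(M)=\cO_Y(M+\lfloor-jD\rfloor),\qquad Q_M[j,l)=\cI^j(M)/\cI^l(M),\]
and $\gr^j(M)=Q_M[j,j+1)$. We omit $M$ when it is zero. Thus $\gr^0=\cO_\Gamma$ and $\gr^0(P)=\omega_\Gamma$.

The \v{C}ech complex of the filtered sheaf $\bigcup_j\cI^j(M)$ has a spectral sequence with $E_1^{i,j}(M)=H^i(\gr^j(M))$ and $d_r:E_r^{i,j}\to E_r^{i+1,j+r}$. Explicitly $E_r=Z_r/B_r$, where
\begin{align*}
Z_r^{i,j}(M)&=\im\big(H^i(Q_M[j,j+r))\to H^i(\gr^j(M))\big),\\
B_r^{i,j}(M)&=\ker\big(H^i(\gr^j(M))\to H^i(Q_M[j-r+1,j+1))\big).
\end{align*}
The cup products $E_r(M)\times E_r(M')\to E_r(M+M')$ are graded commutative with respect to $i$, and $d_r$ is a derivation. Convergence will play no role.

The sheaves $\cI^j$ are Cohen--Macaulay and $\mathcal{H}om(\cI^j,\omega_Y)=\cI^{1-j}(P)$. So by Serre duality $H^i(Q[j,l))$ is naturally dual to $H^{2-i}(Q_P[1-l,1-j))$. On $E_1$ the duality is the cup product into $H^2(\omega_\Gamma)=k$. By naturality, $Z_r$ and $B_r$ on one side are the annihilators of $B_r$ and $Z_r$ on the other. Hence for all $r$ the product
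\begin{equation}\label{eq:duality}
E_r^{i,j}\times E_r^{2-i,-j}(P)\longrightarrow E_r^{2,0}(P)=k
\end{equation}
is a perfect pairing.

Let $\sigma\neq0$ be a section of $\gr^j(M)$. For $N$ sufficiently divisible, $\sigma^N$ is a section of the numerically trivial line bundle $\cO_\Gamma(N(M-jD))$. It is non-zero, as one sees from the orders of vanishing along the $\Gamma_i$. Since $\Gamma$ is reduced and connected, $\sigma^N$ vanishes nowhere. So a local lift $\tilde\sigma$ satisfies $\operatorname{div}\tilde\sigma+M-jD=0$ near $\Gamma$. We conclude:
\begin{equation}\label{eq:units}
\begin{gathered}
E_r^{0,j}(M)\neq0\text{ if and only if $M-jD$ is Cartier near $\Gamma$}\\
\text{and its line bundle is trivial modulo }\cI^r.
\end{gathered}
\end{equation}
In that case $E_r^{0,j}(M)$ has dimension $1$, and its non-zero elements have inverses in $E_r^{0,-j}(-M)$.\\

\noindent\textbf{Step 2:} \emph{The orders of $D$.}\\
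The set $G_r=\{j:E_r^{0,j}\neq0\}$ is a subgroup of $\Z$, and $G_1\neq0$. Raising transition functions to the $p$-th power shows that
\[pG_r\subset G_{pr}\subset G_{r+1}\subset G_r.\]
By Lemma \ref{lem:totaro}, the positive generator of $G_r$ is larger than $r$. So there are integers $R_n=p^nR_0$ and $0=A_{-1}<A_0<A_1<\cdots$ such that $G_r=R_n\Z$ for $A_{n-1}<r\leq A_n$, and
\begin{equation}\label{eq:orders}
A_n<R_n,\qquad A_{n+1}\geq pA_n.
\end{equation}
The sequence $A_n/R_n$ is non-decreasing. Let $\theta\in(0,1]$ be its limit.

For $A_{n-1}<r\leq A_n$ we have $\bigoplus_jE_r^{0,j}=k[u_n^{\pm1}]$, with $u_n$ of degree $R_n$. Let $h^i_r$ be the rank of the free graded module $E_r^i=\bigoplus_jE_r^{i,j}$ over this ring. By \eqref{eq:duality} and \eqref{eq:units}, $h^2_r$ is $1$ if $E_r^0(P)\neq0$ and is $0$ otherwise. In particular $h_r^2$ is non-increasing in $r$.

Each page and its differential are periodic in $j$, so the average Euler characteristic per degree is the same on all pages. That is,
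\[\frac{1-h_r^1+h_r^2}{R_n}=\frac{\chi(\cO_Y)-\chi(Y,-R_0D)}{R_0}\geq0,\]
where the inequality is assumption (2). Thus $h^1_r\leq2$. If equality holds for arbitrarily large $r$, then the average is $0$, and
\begin{equation}\label{eq:ranks}
h_r^1=2,\quad h^2_r=1\qquad\text{for all }r\geq1.
\end{equation}

\medskip
\noindent\textbf{Step 3:} \emph{A congruence.}\\
On the page $r=A_n$, put $x_n=u_n^{-1}d_ru_n$. This is a non-zero element of $E_r^{1,A_n}$. As $p$ is odd, $d_rx_n=-x_n^2=0$. Also $x_n$ is not a boundary, since $E_r^{0,0}=k\cdot1$. So $x_n$ is non-zero on the next page.

For $A_n<r<A_{n+1}$ the differential $d_r$ vanishes on $E^0_r$, and so is linear over it. If it were non-zero on $E^1_r$, then $h^2_r$ would drop from $1$ to $0$. This can happen at most once. So for $n\gg0$ both $x_n$ and $x_{n+1}$ are non-zero on the page $r=A_{n+1}$. By \eqref{eq:orders} their degrees are distinct modulo $R_{n+1}$. Hence they form a basis of $E_r^1$, and \eqref{eq:ranks} holds.

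On this page $E_r^0(P)$ contains an invertible homogeneous element $\sigma$, so $\sigma x_n,\sigma x_{n+1}$ is a basis of $E^1_r(P)$. Since \eqref{eq:duality} is perfect and $x_n^2=0$, we must have $x_nx_{n+1}\neq0$. By duality and \eqref{eq:units}, for $n\gg0$,
\begin{equation}\label{eq:congruence}
P+(A_n+A_{n+1})D\ \text{ is Cartier near $\Gamma$ and trivial modulo }\cI^{A_{n+1}}.
\end{equation}

\medskip
\noindent\textbf{Step 4:} \emph{We have $a=0$, $P\sim_\Q0$, and $A_n=\theta R_n$ for $n\gg0$.}\\
By \eqref{eq:congruence}, some multiple of $P-aD$ is a point of the abelian variety $\Pic^0(Y)_{\rm red}$ which is trivial on $\Gamma$. Suppose that this point is not torsion. Then some non-zero abelian subvariety $J$ restricts trivially to the normalization of each $\Gamma_i$. The morphism $Y\to\Alb(Y)\to J^\vee$ is non-constant and contracts $\Gamma$ to a point. By the Hodge index theorem, the pull-back of an ample divisor is proportional to $D$, so the image is a curve. Lemma \ref{lem:vertical} now gives $\kappa(D)=1$, a contradiction.

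So $N(P-aD)\sim0$ for some sufficiently divisible $N$. By \eqref{eq:congruence},
\[\gamma_n:=\frac{a+A_n+A_{n+1}}{R_{n+1}}\in\frac1N\Z\qquad\text{for }n\gg0.\]
This sequence converges to $\gamma:=\theta(1+1/p)$, so $\gamma_n=\gamma$ for $n\gg0$. In other words
\[a=(\theta R_n-A_n)+(\theta R_{n+1}-A_{n+1}).\]
Both terms are non-negative, so $a\geq0$. If $a>0$, then $P\sim_\Q aD$ is semi-ample by Theorem \ref{thm:closed}, contradicting $\kappa(D)=0$. Hence $a=0$ and both terms vanish.\\

\noindent\textbf{Step 5:} \emph{We have $\theta=\frac{p}{m(p+1)}$ for an integer $m>0$.}\\
Write $\gamma=b/m$ in lowest terms, and fix $n\gg0$. The number $j=R_{n+1}/m$ is an integral combination of $R_{n+1}$ and $A_n+A_{n+1}=\gamma R_{n+1}$. So by \eqref{eq:congruence}, for some $i\in\Z$ the divisor $iP+jD$ is Cartier near $\Gamma$ and trivial modulo $\cI^{A_{n+1}}$.

Since $P\sim_\Q0$, extracting a root of a rational function gives a finite surjection $g:Y'\to Y$ from a normal variety with $g^*P\sim0$. Then $E=g^*(jD)$ is Cartier. If $j\leq A_{n+1}$, then $\cI^{A_{n+1}}\cO_{Y'}\subset\cO_{Y'}(-E)$, so $\cO_E(E)$ is trivial. This contradicts Lemma \ref{lem:totaro}. Therefore
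\[\frac1m>\theta=\frac{bp}{m(p+1)},\]
which forces $b=1$.\\

\noindent\textbf{Step 6:} \emph{An automorphism which cannot exist.}\\
Let $S=\Spec_\Gamma\big((\bigoplus_j\gr^j)/(u_0-1)\big)$. This is a projective scheme whose structure sheaf is $\bigoplus_{j\in\Z/R_0}\gr^j$. By \eqref{eq:ranks}, $h^i(\cO_S)=1,2,1$ for $i=0,1,2$.

Fix $n\gg0$. Choose transition functions $1+z_{\alpha\beta}$ for $\cI^{R_n}$ near $\Gamma$, with $z_{\alpha\beta}\in\cI^{A_n}$. Up to sign, the class $\xi\in H^1(\gr^{A_n})$ of $(z_{\alpha\beta})$ represents $x_n$. By Step 4, $A_{n+l}=p^lA_n$. So the transition functions $1+z_{\alpha\beta}^{p^l}$ of $\cI^{R_{n+l}}$ show that $F^l\xi$ represents $x_{n+l}$, where $F$ is the Frobenius. In particular $F^l\xi\neq0$ in $H^1(\cO_S)$ for all $l\geq0$.

By Step 5, $A_n/R_0=p^{n+1}/(m(p+1))$, so the order of $A_n$ in $\Z/R_0$ is divisible by $p+1$. Choose a character $\Z/R_0\to k^*$ which sends $A_n$ to a primitive $(p+1)$-th root of unity $\zeta$. Through the grading it defines an automorphism $\phi$ of $S$, of order prime to $p$. This automorphism multiplies $\xi$ by $\zeta$ and $F\xi$ by $\zeta^p=\zeta^{-1}$. Hence $\xi,F\xi$ is a basis of $H^1(\cO_S)$, and $F$ is bijective on this space. By Step 3, $H^2(\cO_S)$ lies in degree $A_n+A_{n+1}=(p+1)A_n$, so $\phi$ acts trivially on it.

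By the Artin--Schreier sequence, the \'etale cohomology group $H^1(S,\Z/p)$ has order $p^2$ and no non-zero $\phi$-invariants, while $\phi$ acts trivially on $H^2(S,\Z/p)$. Then $H^1(S,\Z/p^l)$ has no non-zero invariants either. Averaging over the powers of $\phi$ shows that each connecting map $H^1(S,\Z/p^l)\to H^2(S,\Z/p)$ is zero. It follows that $H^1(S,\Z/p^l)\cong(\Z/p^l)^2$ for all $l$. The characteristic polynomial of $\phi$ on $H^1(S,\Z_p)\cong\Z_p^2$ is
\[q(t)=(t-\tilde\zeta)(t-\tilde\zeta^{-1}),\]
where $\tilde\zeta$ is the root of unity of order $p+1$ which lifts $\zeta$. It is irreducible over $\Q_p$, as $\zeta\notin\mathbb F_p$.

Let $G=\Pic^0_{S/k}$. By \cite[Proposition III.4.16]{Mil80}, $H^1(S,\Z/p^l)=\operatorname{Hom}(\mu_{p^l},G)$. So $G$ contains $\mu_{p^l}^2$ for all $l$, and its tangent space has dimension $2$. Thus $G$ is smooth with formal group $\widehat{\mathbb G}_m^2$, and in particular it is semi-abelian. Its maximal torus is $\phi$-stable and $q$ is irreducible, so $G$ is either a torus or an ordinary abelian surface.

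If $G$ is a torus, then $q$ is the characteristic polynomial of $\phi$ on its cocharacter lattice, so $q\in\Z[t]$. If $G$ is abelian, then $\phi$ has finite order and so preserves a polarization. Its eigenvalues on the \'etale part of $G[p^\infty]$ are therefore the inverses of those on the multiplicative part. The characteristic polynomial of the endomorphism $\phi$ of $G$ is then $q^2$, and it lies in $\Z[t]$. In both cases $\tilde\zeta+\tilde\zeta^{-1}\in\Q$. This is impossible for a root of unity of order $p+1\geq8$.
\end{proof}

\end{document}
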